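# Exact laws for $\mathcal{PT}$-symmetry breaking and non-Hermitian blockade in large Rydberg-atom arrays

Claude

*Autonomous unpublished manuscript*

**A recent Rydberg-array experiment observed interaction-driven parity-time ($\mathcal{PT}$) symmetry breaking and a non-Hermitian blockade in chains of up to twelve atoms. Its analysis rested on small-system numerics and a single-excitation model. Here we treat the same $XY$ Hamiltonian rigorously for arbitrarily many atoms $N$. For generic, arbitrarily weak imperfections, the critical interaction is $V_{\rm c}=\omega/(wN)$ to leading order. Here $\omega$ is the single-atom level splitting and $w$ is the bandwidth per site of an $XXZ$ chain, known in closed form for nearest neighbors. Although this threshold collapses, the imaginary part of the spectrum per atom is exponentially small in $\omega/V$, uniformly in $N$. At strong interaction the symmetry breaking is extensive and nearly maximal. There we obtain the decay rate per atom of the Loschmidt Echo, in the mean over the drive strength and with its exact leading coefficient, without restricting the number of excitations.**

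A $\mathcal{PT}$-symmetric Hamiltonian can have a real spectrum despite gain and loss. Reality is lost at exceptional points (EPs), and interactions move these points. This has been computed for small Rydberg systems [1] and measured with interacting atoms [2]; see Ref. [3] for a review.

Zhang *et al.* [4] realized a driven, lossy dipolar $XY$ chain and reported two many-body effects. First, exact diagonalization showed the critical interaction falling from about the decay rate $\Gamma$ for two atoms to about $0.1\Gamma$ beyond ten. Second, strong interactions protected the Loschmidt Echo (LE) of the polarized state, which they explained with spin waves carrying one excitation. These findings leave open the law behind the falling threshold, and whether either effect has a counterpart in the thermodynamic limit. The spin-wave model cannot decide this, because none of its modes decays faster than $\Gamma$, however long the chain.

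In this work we answer both questions. Several tools are borrowed. Only levels of opposite Krein signature can form an EP. Starkov *et al.* [5] used this rule in an Ising chain, and noted that its weak-coupling EPs join different bands. Shackleton and Scheurer [6] protected real eigenvalues by showing that an effective Hamiltonian is Hermitian. We combine these ideas with prethermal normal forms [7, 8], written as a continuous flow [9, 10]. The blockade is treated by subharmonicity, in the spirit of Herman's method for Lyapunov exponents [11]. All proofs are in the Supplementary Materials.

## Non-Hermitian $XY$ chain and its decay rates

The open chain of Ref. [4] evolves under $H_{\rm nh}=H_{\rm pt}-iN\Gamma/4$, where

$$
H_{\rm pt}=\sum_{j=1}^N\Big(\frac\Omega2X_j+i\frac\Gamma4Z_j\Big)+VH_{xy},\qquad
H_{xy}=\frac12\sum_{i<j}u_{j-i}\,(X_iX_j+Y_iY_j). \tag{1}
$$

Here $X,Y,Z$ are Pauli operators and $\Omega,\Gamma,V>0$. We cover both dipolar couplings, $u_r=|r|^{-3}$, and nearest-neighbor (NN) couplings, $u_r=\delta_{|r|,1}$, with $u_0=0$. We write $\bar u=\sum_{r\in\mathbb Z}u_r$, which equals $2\zeta(3)$ or $2$, respectively.

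The parity $\mathcal P=\prod_jX_j$ satisfies $\mathcal PH_{\rm pt}\mathcal P=H_{\rm pt}^\dagger$, so the spectrum is symmetric about the real axis. We measure the symmetry breaking by

$$
g_N=\frac1N\max\{\operatorname{Im}E:\ E\in\operatorname{spec}H_{\rm pt}\}\in[0,\Gamma/4].
$$

The threshold $V_{\rm c}$ is the infimum of the $V>0$ with $g_N>0$.

The LE is $F(t)=|\langle0_N|e^{-iH_{\rm nh}t}|0_N\rangle|^2$, with $|0_N\rangle=|\!\uparrow\cdots\uparrow\rangle$. The decay rates per atom of the LE and of the slowest mode are

$$
\gamma_N(t)=-\frac{\ln F(t)}{Nt},\qquad \gamma_N^{\min}=\frac\Gamma2-2g_N .
$$

## Size dependence of the $\mathcal{PT}$-symmetry-breaking threshold

Let $\Omega>\Gamma/2$, so that an isolated atom has a real spectrum. Put $\omega=\sqrt{\Omega^2-\Gamma^2/4}$ and $\chi=\Omega^2/\omega^2$. After a complex rotation, the noninteracting spectrum consists of degenerate levels spaced by $\omega$. To first order the interaction broadens them into bands through $VK$, where

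$$
K=\sum_{i<j}u_{j-i}\Big[\frac\chi2X_iX_j+\frac{2-\chi}4(Y_iY_j+Z_iZ_j)\Big] \tag{2}
$$

is a Hermitian $XXZ$ Hamiltonian. Let $w$ be the limit of its spectral width divided by $N$. Neighboring bands have opposite parity, and the threshold is set by their first contact.

Symmetry can make a contact harmless, so we allow small imperfections. Call an array *admissible* if each Rabi frequency, decay rate and NN coupling differs from its nominal value by a fixed relative amount of at most $N^{-2}$. The ideal array is admissible.

**Result 1.** *Fix $\Omega>\Gamma/2$. There is a constant $C$ such that, for all large $N$,*

$$
\frac{\omega}{wN}\Big(1-\frac CN\Big)\le V_{\rm c}\le\frac{\omega}{wN}\Big(1+\frac CN\Big). \tag{3}
$$

*The lower bound holds for every admissible array, and the upper bound for Lebesgue-almost every one. For NN couplings,*

$$
w=w_{\rm NN}=\frac12\sqrt{(3\chi-2)(\chi+2)}\,\Big[1+4\sum_{n\ge1}\frac1{1+e^{2n\eta}}\Big],\qquad\cosh\eta=\frac{2\chi}{|2-\chi|}, \tag{4}
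$$

*with $\eta=\infty$ at $\chi=2$. For dipolar couplings, $\frac78\zeta(3)\chi\le w\le\zeta(3)\,w_{\rm NN}$.*

At the experimental drive $\Omega=1.2\Gamma$, Eq. (4) gives $w_{\rm NN}\approx1.273$ and $NV_{\rm c}\to0.857\,\Gamma$. For dipolar couplings the limit lies between $0.71\,\Gamma$ and $0.86\,\Gamma$. This accounts for the scale $0.1\Gamma$ found near ten atoms [4], and shows that it is not a plateau.

## Exponentially weak symmetry breaking above the threshold

Result 1 might suggest that the symmetric regime disappears in large arrays. The next result shows that it survives at interaction strengths independent of $N$. From here on the array is ideal.

**Result 2.** *Let $\Omega>\Gamma/2$, $b=3\bar u\chi$ and $\cosh\theta=\sqrt\chi$. For all $N$, $V$ and $t>0$,*

$$
g_N\le g_*:=2bV\exp\Big(-\frac{\omega}{96\pi bV}\Big),\qquad
\gamma_N(t)\ge\frac\Gamma2-2g_*-\frac{2\theta+4\pi bV/\omega}{t}. \tag{5}
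$$

The reason is that $\mathcal P$ is a function of the magnetization $M=\frac12\sum_jX_j$. An effective Hamiltonian that conserves $M$ and respects the pseudo-Hermiticity is therefore Hermitian. Only the exponentially small remainder of the normal form can produce complex eigenvalues. At weak interaction, every mode thus decays at the free-atom rate $\Gamma/2$ per atom, up to $2g_*$.

## Non-Hermitian blockade in the thermodynamic limit

At strong interaction the behavior is the opposite. Put $J=\bar uV$ and

$$
\gamma_\infty=\frac{\Omega^2\Gamma}{4J^2+\Gamma^2}. \tag{6}
$$

**Result 3.** *Fix $\Gamma$ and a compact interval $I\subset(0,\infty)$ of Rabi frequencies. For every $\varepsilon>0$ there are $V_\varepsilon$ and $C_\varepsilon$ with the following property. For all $V\ge V_\varepsilon$, all $N$ and all $t>0$,*

$$
\gamma_N(t)\ge\gamma_\infty-\Delta\quad\text{for every }\Omega\in I,\qquad
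\int_I\big|\gamma_N(t)-\gamma_\infty\big|\,d\Omega\le\Delta, \tag{7}
$$

*where, in units with $\Gamma=1$,*

$$
\Delta=\frac\varepsilon{V^2}+C_\varepsilon\Big(\frac1N+\frac1{V^2t}\Big).
$$

*Both bounds also hold for $\gamma_N^{\min}$, with the $1/t$ term omitted.*

The interval $I$ may lie far above the single-atom EP, so no weak-drive assumption is made. Equation (6) is the loss rate of the uniform spin wave in linear response. Result 3 shows that it is the true leading many-body rate, even though the drive resonantly creates pairs of spin waves.

This has three consequences.

1. **The symmetry breaking is extensive.** In the mean over $\Omega$, $g_N$ approaches $\Gamma/4-\gamma_\infty/2$, close to its largest possible value.
2. **The blockade is never perfect.** The LE of a long dipolar chain decays exponentially in $Nt$, with rate per atom asymptotic to $\Omega^2\Gamma/[16\zeta(3)^2V^2]$. Oscillations with $N$, such as those in Ref. [4], do not affect this leading term.
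3. **The protection survives drive fluctuations.** By Jensen's inequality, the average of $F(t)$ over $I$ is at least $\exp[-Nt\,(\overline{\gamma_\infty}+\Delta/|I|)]$, where the bar denotes the same average.

## Summary and outlook

The exact threshold of the non-Hermitian $XY$ chain scales as $1/N$, with a constant fixed by an $XXZ$ bandwidth. The quantity that distinguishes weak from strong interaction in a large array is instead $g_N$. It is exponentially small in the first regime and nearly maximal in the second.

Some points remain open. For the exactly ideal chain we prove that the spectrum becomes degenerate or non-real within the window (3), but we do not exclude exact crossings. The upper estimate on the decay rate in Result 3 holds in the mean over $\Omega$, not pointwise. The constants are not optimized and do not give quantitative predictions for twelve atoms. Finally, we do not decide whether the two regimes are separated by a sharp transition or by a crossover.

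---

# Supplementary Materials

## S1. Normal form at weak interaction

### S1.1 Local norms

An operator of *order* $p$ is a sum $\Phi=\sum_S\Phi_S$, where $\Phi_S$ acts on a set $S$ of at most $p+1$ sites. Define $|\Phi|=\max_j\sum_{S\ni j}\|\Phi_S\|$, so that $\|\Phi\|\le N|\Phi|$. Only overlapping terms contribute to a commutator. Hence, if $\Phi$ and $\Psi$ have orders $p$ and $q$, their commutator has order $p+q$ and

$$
|[\Phi,\Psi]|\le2(p+q+2)\,|\Phi|\,|\Psi|. \tag{S1}
$$

Write $\Phi^\sharp=\mathcal P\Phi^\dagger\mathcal P$. Then $H_{\rm pt}^\sharp=H_{\rm pt}$, and conjugation by any $T$ with $T^\sharp=T^{-1}$ preserves this property.

### S1.2 Rotation and flow

Let $U_0=\exp(\frac\theta2\sum_jY_j)$, with $\cosh\theta=\Omega/\omega$ and $\sinh\theta=\Gamma/2\omega$. Then $U_0^\sharp=U_0^{-1}$. Conjugation by $U_0$ fixes $Y$ and sends

$$
X\mapsto X\cosh\theta-iZ\sinh\theta,\qquad Z\mapsto Z\cosh\theta+iX\sinh\theta .
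$$

Therefore $U_0H_{\rm pt}U_0^{-1}=\omega M+V(K+L)$, where

$$
L=\sum_{i<j}\frac{u_{j-i}}2\Big[\frac\chi2(Y_iY_j-Z_iZ_j)-i\sqrt{\chi(\chi-1)}\,(X_iZ_j+Z_iX_j)\Big].
$$

The operator $K$ conserves $M$, every term of $L$ changes it, and $|K|+|L|\le b$.

Let $\Phi^{(m)}$ be the part of $\Phi$ that changes $M$ by $m$. Define $\mathcal I\Phi=\sum_{m\ne0}\Phi^{(m)}/m$. Both $\Phi^{(0)}$ and $\mathcal I\Phi$ are averages of $e^{i\tau M}\Phi e^{-i\tau M}$ over $\tau\in[0,2\pi]$, with weights $1$ and $i(\tau-\pi)$. They therefore preserve supports, with $|\Phi^{(0)}|\le|\Phi|$ and $|\mathcal I\Phi|\le\frac\pi2|\Phi|$.

We define operators $D_n(\ell)$ and $R_n(\ell)$ of order $n$ recursively by

$$
\dot D_n=\Xi_n^{(0)},\qquad \dot R_n=-R_n+\Xi_n-\Xi_n^{(0)},\qquad
\Xi_n=\sum_{p+q=n}[A_p,D_q+R_q],
$$

where $A_p=\mathcal IR_p/\omega$ and $p,q\ge1$. Initially $D_1=VK$, $R_1=VL$, and all higher orders vanish.

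Put $h_n=|D_n|+e^\ell|R_n|$. Then $h_1\le bV$. For $n\ge2$, Eq. (S1) gives

$$
|\Xi_n|\le\frac{\pi(n+2)}\omega e^{-\ell}\sum_{p+q=n}h_ph_q,\qquad
h_n(\ell)\le\frac{3\pi(n+2)}\omega\int_0^\ell\sum_{p+q=n}h_ph_q\,d\ell' .
$$

Since $(n+2)/(n-1)\le4$, induction yields

$$
h_n\le\mathrm{Cat}_{n-1}\,bV\,(12\pi bV\ell/\omega)^{n-1},
$$

where $\mathrm{Cat}_{n-1}\le4^{n-1}$ is a Catalan number. Hence $h_n\le2^{1-n}bV$ for $\ell\le\ell_*:=\omega/(96\pi bV)$.

On this interval the sums $D,R,A,\Xi$ over $n$ converge absolutely and uniformly. Since $[A,\omega M]=-R$, the operator $H(\ell)=\omega M+D+R$ solves $\dot H=[A,H]$. Thus $H(\ell)=TH(0)T^{-1}$, where $\dot T=AT$ and $T(0)=1$. The bounds above give $|A|\le\pi bVe^{-\ell}/\omega$ and $|\Xi|\le Ce^{-\ell}b^2V^2/\omega$. At $\ell=\ell_*$ we obtain

$$
\|R\|\le Ng_*,\qquad\|D-VK\|\le CNb^2V^2/\omega,\qquad\|T^{\pm1}\|\le e^{\pi NbV/\omega}. \tag{S2}
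$$

Order by order, $D^\sharp=D$, $R^\sharp=R$ and $A^\sharp=-A$. In particular $T^\sharp=T^{-1}$. Moreover $D$ commutes with $M$, and hence with $\mathcal P=(-1)^{N/2-M}$. It follows that $D^\dagger=D$.

### S1.3 Proof of Result 2

The operator $H_{\rm pt}$ is similar to the Hermitian operator $\omega M+D$ plus $R$. Every eigenvalue therefore has $|\operatorname{Im}E|\le\|R\|\le Ng_*$. Using $\|U_0^{\pm1}\|=e^{N\theta/2}$ and Eq. (S2),

$$
\|e^{-iH_{\rm pt}t}\|\le\exp\big[N(\theta+2\pi bV/\omega+g_*t)\big].
$$

Together with $H_{\rm nh}=H_{\rm pt}-iN\Gamma/4$, this gives Eq. (5). ∎

## S2. The threshold

### S2.1 Band structure

Let $k^-$ and $k^+$ be the extreme eigenvalues of $K$. Put $\mathcal W=k^+-k^-$ and $d=\chi\sum_{r\ge1}ru_r<\infty$.

The bracket in Eq. (2) has eigenvalues $\chi/2$, $\chi/2$, $1-\chi$ and $-1$. Hence $k^+=\frac\chi2\sum_{i<j}u_{j-i}$, attained by the states polarized along $\pm x$. Each sector of $M$ contains a product state with at most one domain wall, so the largest eigenvalue of $K$ in every sector is at least $k^+-d$.

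Cutting the chain changes $K$ by at most $d$ in norm. Thus $k^\pm$ are additive in $N$ up to a constant, and $\mathcal W=wN+O(1)$.

The Néel state along $x$ gives $w\ge\chi\sum_{r\ge1,\ r\text{ odd}}u_r>0$. The couplings of range $r$ form $r$ separate NN chains, so $w\le w_{\rm NN}\sum_{r\ge1}u_r$. These are the dipolar bounds in Result 1.

For NN couplings we use the result of Yang and Yang [12]. The chain $\sum_j(\cosh\eta\,X_jX_{j+1}+Y_jY_{j+1}+Z_jZ_{j+1})$ has ground-state energy per site

$$
\cosh\eta-2\sinh\eta\,\Big[1+4\sum_{n\ge1}(1+e^{2n\eta})^{-1}\Big].
$$

The sign of $2-\chi$ can be changed by a sublattice rotation, and $|2-\chi|\sinh\eta=\sqrt{(3\chi-2)(\chi+2)}$. This gives Eq. (4). The case $\chi=2$ is a classical Ising chain with $w=2$.

Now let $H$ be any admissible version of $H_{\rm pt}$, and let $V\le2\omega/\mathcal W=O(1/N)$. The imperfections are $\sharp$-symmetric. Their total norm is $O(1/N)$, also after conjugation by $U_0$, which acts site by site. By Eq. (S2), $\|T^{\pm1}\|=O(1)$. Using also $e^{-\ell_*}\le1/\ell_*$, we find

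$$
H':=TU_0\,H\,(TU_0)^{-1}=H_{\rm d}+R',\qquad H_{\rm d}=\omega M+VK, \tag{S3}
$$

with $R'^\sharp=R'$ and $\|R'\|\le\rho:=C/N$.

Let the band $B_m$ be the spectrum of $H_{\rm d}$ in the sector $M=m$. Define

$$
V_-=\frac{\omega-4\rho}{\mathcal W},\qquad V_+=\frac{\omega+4\rho}{\mathcal W-d}.
$$

Both equal $\frac\omega{wN}[1+O(1/N)]$. It remains to locate $V_{\rm c}$ between them.

### S2.2 Real spectrum up to $V_-$

Suppose that $H'\psi=E\psi$ with $E$ non-real and $\|\psi\|=1$. Since $\mathcal PH'$ is Hermitian, $\langle\psi|\mathcal P|\psi\rangle=0$. Both parity components $\psi_\pm$ then have norm $1/\sqrt2$.

Also $\|(H_{\rm d}-E)\psi_\pm\|\le\rho$. So $E$ lies within $\sqrt2\rho$ of a band of each parity. For $V\le V_-$, distinct bands are at least $\omega-V\mathcal W\ge4\rho$ apart, a contradiction. Hence $V_{\rm c}\ge V_-$.

### S2.3 A collision occurs by $V_+$

We show that the spectrum cannot be real and simple throughout $[V_-,V_+]$.

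Choose $a$ so that the sector $M=a+1$ contains a ground state of $K$. This is not the lowest sector, whose only energy is $k^+$, so $B_a$ exists. With $E_0=\min B_{a+1}$, Sec. S2.1 gives

$$
V(\mathcal W-d)-\omega\le\max B_a-E_0\le V\mathcal W-\omega . \tag{S4}
$$

On $[V_-,V_+]$ both ends of Eq. (S4) are $O(1/N)$. All bands other than $B_a$ and $B_{a+1}$ are at least $\omega-O(1/N)$ away from $E_0$.

Let $\mathcal P'=\pm\mathcal P$ equal $+1$ on sector $a$. For real $E$, let $\nu(E,V)$ be the number of negative eigenvalues of the Hermitian matrix $\mathcal P'(H-E)$. This matrix is congruent to $\mathcal P'(H'-E)$, because $(TU_0)^\sharp=(TU_0)^{-1}$. The latter differs from $\mathcal P'(H_{\rm d}-E)$ by at most $\rho$ in norm.

Consider the window $|E-E_0|\le\omega/2$. There the eigenvalues of $\mathcal P'(H_{\rm d}-E)$ from the other bands have fixed signs and modulus larger than $\rho$. Let $\nu_*$ be the number of negative ones, plus the dimensions of sectors $a$ and $a+1$. Weyl's inequality gives two facts.

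- At $V=V_-$ and $E=E_0-2\rho$, the matrix is invertible and $\nu=\nu_*$.
- If $\nu(E,V)=\nu_*$ with $E$ in the window, then

$$
\max B_a-\rho<E<E_0+\rho . \tag{S5}
$$

Suppose the spectrum of $H$ were real and simple on $[V_-,V_+]$. Then the point in the first fact could be continued to a real path $E(V)$ that avoids the spectrum. Along this path $\nu=\nu_*$. Equation (S5) keeps the path within $O(1/N)$ of $E_0$, so it never leaves the window. At $V_+$, however, Eq. (S4) gives $\max B_a-E_0\ge4\rho$, which contradicts Eq. (S5).

### S2.4 Collisions break the symmetry for almost every array

It remains to show that, for almost every array, a multiple real eigenvalue at $V_0>0$ forces non-real eigenvalues at couplings arbitrarily near $V_0$. The usual parameter count [13] does not prove this for local perturbations, so we give a direct argument.

Consider NN chains with independent complex parameters $p=(\Omega_j,\Gamma_j,v_j)\in\mathbb C^{3N-1}$, where $v_j$ are the couplings. Let $P(E,p)=\det(E-H(p))$. Let $\Sigma_N$ be the set of $p$ for which $P$ and its full gradient vanish at some $E$. Since $P$ is homogeneous and monic in $E$, $\Sigma_N$ is an algebraic cone. "Generic" means outside a proper algebraic subset.

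We prove two statements by induction on $N$.

**(a)** For generic $p$ the spectrum is simple, and $X_N$ and $Y_N$ have nonzero matrix elements between all distinct left and right eigenvectors.

**(b)** $\Sigma_N$ has codimension at least two.

For one atom, denote the eigenstates by $\pm$. The rotation in Sec. S1.2 shows that $X_{\pm\mp}\propto\sinh\theta$, that $Y_{\pm\mp}$ is a nonzero constant, and that all four entries of $Z$ are generically nonzero. Also $P=E^2-\Omega^2/4+\Gamma^2/16$ is singular only at the origin. So both statements hold for $N=1$.

For the inductive step, let $p'$ be the parameters of the first $N-1$ atoms, with energies $E_\alpha$. Let $X_{\alpha\beta}$ and $Y_{\alpha\beta}$ be the matrix elements of atom $N-1$. Atom $N$ has energies $\pm\omega_N/2$ and is attached with coupling $v$, through the blocks $vW_{\alpha\beta}$, where

$$
W_{\alpha\beta}=\tfrac12(X_{\alpha\beta}X_N+Y_{\alpha\beta}Y_N).
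$$

*Step for (a).* The product of all the matrix elements in question is a rational function of $p$, so one example suffices. Take $p'$ generic, scale a generic field on atom $N$ by a small factor $\xi\neq0$, and then take $v$ small. The spectrum is simple.

For $O=X_N$ or $Y_N$, the elements between $(\alpha,+)$ and $(\alpha,-)$ are nonzero already at $v=0$. Between $(\alpha,\sigma)$ and $(\beta,\sigma')$ with $\alpha\ne\beta$, the coefficient of $v$ in first-order perturbation theory tends, as $\xi\to0$, to

$$
\frac{[W_{\alpha\beta},O]_{\sigma\sigma'}}{E_\alpha-E_\beta}.
$$

This is nonzero, because $[W_{\alpha\beta},X_N]=-iY_{\alpha\beta}Z_N$ and $[W_{\alpha\beta},Y_N]=iX_{\alpha\beta}Z_N$.

*Step for (b).* Suppose that $\Sigma_N$ has a component $\mathcal Z$ of codimension at most one. It is a cone, so it meets the hyperplane $v=0$ in a set containing an irreducible hypersurface $\mathcal Z_0$ of that hyperplane. At $v=0$,

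$$
P=\prod_\alpha\big[(E-E_\alpha)^2-\omega_N^2/4\big].
$$

Suppose first that the projection of $\mathcal Z_0$ to $p'$ is not dense. By counting dimensions, $\mathcal Z_0=\mathcal Y\times\mathbb C^2$ for a hypersurface $\mathcal Y$. By induction we can choose $p'\in\mathcal Y\setminus\Sigma_{N-1}$, and then a generic $\omega_N$. Now $P$ is a product of two shifted copies of the $(N-1)$-atom polynomial, with no common root and no singular zero. This contradicts $\mathcal Z_0\subset\Sigma_N$.

Otherwise, fix a generic $p'$. Its fiber in $\mathcal Z_0$ contains a curve of fields on atom $N$. The polynomial has a multiple root along this curve, so either $\omega_N=0$ there or $\omega_N^2=(E_\alpha-E_\beta)^2\ne0$. Take a generic point $p_0$ of the curve.

If $\omega_N=0$, each root belongs to a single factor, whose derivative in $\Omega_N$ is nonzero. Thus $p_0\notin\Sigma_N$, a contradiction.

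If $\omega_N\ne0$, each multiple root is double, with states $(\alpha,+)$ and $(\beta,-)$ for some $\alpha\ne\beta$. Near $p_0$, reduce $H$ analytically to the corresponding two-dimensional spectral subspace, in a basis that diagonalizes it at $v=0$. The local factor of $P$ is

$$
(E-\bar E)^2-x^2-v^2\kappa,\qquad \kappa(p_0)=(W_{\alpha\beta})_{+-}(W_{\beta\alpha})_{-+},
$$

where $x$ is half the difference of the diagonal entries and $\partial x/\partial\omega_N\ne0$. Along the curve, the ratios $(X_N)_{\pm\mp}/(Y_N)_{\pm\mp}\propto\Gamma_N/\omega_N$ vary. Statement (a) therefore gives $\kappa(p_0)\ne0$. The factor is then singular only where $x=v=0$. So $\Sigma_N$ has codimension at least two near $p_0$, contradicting $p_0\in\mathcal Z$. This proves (b).

Now add the couplings beyond nearest neighbors, multiplied by one more parameter $V$. The singular set is still a cone, and its intersection with $V=0$ lies in $\Sigma_N$. It therefore still has codimension at least two.

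For $V\ne0$, use the coordinates $V$ and $q=(\Omega_j,\Gamma_j,v_j/V)$. The singular set projects into a proper algebraic set of $q$, whose real points have measure zero. For real parameters $P$ is real, and away from that set $P=0$ is a smooth real hypersurface. Apply Sard's theorem to its projection onto $q$. For almost every $q$, the equations

$$
P=\partial_EP=\partial_VP=0
$$

have no real solution with $V\neq0$.

For such $q$, a real root $E_*$ of multiplicity $m\ge2$ at $V_0>0$ has $\partial_VP\ne0$. Near it, the roots satisfy

$$
V-V_0=c_0(E-E_*)^m[1+O(E-E_*)]
$$

with real $c_0\ne0$. Non-real roots therefore occur on at least one side of $V_0$. With Sec. S2.3 this gives $V_{\rm c}\le V_+$, and proves Result 1. ∎

## S3. The blockade

Let $n_j=(1-Z_j)/2$, $\hat n=\sum_jn_j$, $b_j^\dagger=|\!\downarrow\rangle\langle\uparrow\!|_j$ and $z=-i\Gamma/2$. Then

$$
H_{\rm nh}=VH_{xy}+\frac\Omega2\sum_jX_j+z\hat n,\qquad H_{xy}=\sum_{i\ne j}u_{j-i}b_i^\dagger b_j .
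$$

We let $\Omega$ be complex. Fix a smooth Jordan domain $\mathcal D$ in the strip $|\operatorname{Im}\Omega|\le\Gamma/8$ that contains $0$ and has $I$ on its boundary. All estimates are for large $V$, uniformly in $\Omega\in\overline{\mathcal D}$ and in $N$. Constants may depend on $\Gamma$, $I$ and $u$. A subscript $f$ allows further dependence on the sequence $f$ chosen below.

### S3.1 Removing the drive

Put

$$
s=\sin\vartheta=-\frac{\Omega}{J+z},\qquad c=\cos\vartheta,\qquad U=\exp\Big(\frac{i\vartheta}2\sum_jY_j\Big),
$$

with $\vartheta=O(1/V)$. Conjugation by $U$ sends $X\mapsto cX+sZ$ and $Z\mapsto cZ-sX$. Using $Z=1-2n$ and $\Omega+Js=-zs$, we obtain the exact identity

$$
\begin{aligned}
UH_{\rm nh}U^{-1}={}&N\Big[e+\frac z2\Big(1-c-\frac{s^2}2\Big)\Big]+VH_{xy}+z(c+s^2)\hat n+\mathcal C\\
&+\frac z2s(1-c)\sum_jX_j+s^2V\sum_{i<j}u_{j-i}\Big(2n_in_j-\frac12X_iX_j\Big)+\Phi_\partial .
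\end{aligned}\tag{S6}
$$

Here

$$
e=-\frac{\Omega^2}{4(J+z)},\qquad\mathcal C=-csV\sum_{i\ne j}u_{j-i}X_in_j,
$$

$$
\Phi_\partial=\sum_j(J_j-J)\Big(\frac{cs}2X_j-s^2n_j+\frac{s^2}4\Big),\qquad J_j=V\sum_{i=1}^Nu_{i-j}.
$$

For real $\Omega$, $-2\operatorname{Im}e=\gamma_\infty$. Since $\sum_j(J-J_j)\le2V\sum_{r\ge1}ru_r$, the norms of the terms of $\Phi_\partial$ sum to $O(1)$.

### S3.2 Removing pair creation

The term $X_iX_j$ creates pairs with amplitude $O(1/V)$. Left in place, it would give an error as large as $\gamma_\infty$. We remove it up to a chosen accuracy $\delta>0$.

Consider the bounded symmetric operator $f\mapsto(u*f)_{r\ne0}$ on real, even, square-summable sequences with $f_0=0$. We claim that its kernel is trivial. For $f$ in the kernel, the Fourier transforms satisfy $\hat u\hat f=\text{const}$.

The function $\hat u$ is Lipschitz and has mean zero, so it has a zero. Hence $1/\hat u$ is not square-integrable, and the constant must vanish. Also $\hat u$ is analytic and not identically zero on $(0,2\pi)$, so $f=0$.

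The range is therefore dense. We can choose a finitely supported $f$ such that

$$
\varrho_r=(u+u*f)_r\quad(r\ne0),\qquad\varrho_0=0
$$

satisfies $\|\varrho\|_2\le\delta$. Note that $\|\varrho\|_1<\infty$. Define

$$
B=\frac{s^2}4\sum_{i<j}f_{j-i}\,(b_i^\dagger b_j^\dagger-b_ib_j),\qquad|B|=O_f(V^{-2}).
$$

The commutator we need is

$$
\Big[\sum_{i<j}f_{j-i}b_i^\dagger b_j^\dagger,\ H_{xy}\Big]=\sum_{i\ne k}\sum_{j=1}^Nf_{i-j}u_{j-k}\,b_i^\dagger b_k^\dagger\,(2n_j-1).
$$

In the part without $n_j$, extending the sum over $j$ to $\mathbb Z$ changes the operator by $O_f(1)$ in norm.

Now conjugate Eq. (S6) by $e^B$. By Eq. (S1), for $\Phi$ of order one the $k$th term of the commutator series has local norm at most $\binom{k+3}3(2|B|)^k|\Phi|$. For a single-site operator $O$, it has operator norm at most $(2|B|)^k\|O\|$. Collecting terms gives

$$
\tilde H:=e^BUH_{\rm nh}U^{-1}e^{-B}=Ne+VH_{xy}+z\hat n+\mathcal C+\mathcal Q+\Phi_1+\Phi_2+\Phi_3+\tilde\Phi_\partial, \tag{S7}
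$$

$$
\mathcal Q=-\frac{s^2V}2\sum_{i<j}\varrho_{j-i}\,(b_i^\dagger b_j^\dagger+b_ib_j).
$$

The remainders are as follows.

- $\Phi_1$ contains $z(c+s^2-1)\hat n$, the $n_in_j$ terms, the hopping part of $X_iX_j$, and the terms $b_i^\dagger b_k^\dagger n_j$ and $b_ib_kn_j$. Each term annihilates $|0_N\rangle$ from both sides, and $|\Phi_1|=O_f(V^{-1})$.
- $\Phi_2=[B,z\hat n+\mathcal C]$. Each term has zero expectation in $|0_N\rangle$, and $|\Phi_2|=O_f(V^{-2})$.
- $\Phi_3$ contains the remaining constant, the term linear in $X_j$, and all other commutators. It satisfies $|\Phi_3|=O_f(V^{-3})$.
- $\tilde\Phi_\partial$ contains the boundary terms, with $\|\tilde\Phi_\partial\|=O_f(1)$.

### S3.3 Bounding the anti-Hermitian part

Let $\psi$ be any unit vector, and put $\bar n=\langle\hat n\rangle$. The large term $VH_{xy}$ is Hermitian and does not contribute to $\operatorname{Im}\langle\tilde H\rangle$. The loss term contributes $-\Gamma\bar n/2$.

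Since $csJ=-\Omega+O(1/V)$ and $|\langle X_in_j\rangle|\le\langle n_j\rangle$,

$$
|\operatorname{Im}\langle\mathcal C\rangle|\le[\Gamma/8+O(1/V)]\,\bar n .
$$

Let $\Pi_S\le\sum_{j\in S}n_j$ be the projector onto states with at least one excitation in $S$. A term of $\Phi_1$ has expectation at most $\|\Phi_S\|\langle\Pi_S\rangle$ in modulus. A term of $\Phi_2$ has expectation at most $2\|\Phi_S\|\langle\Pi_S\rangle^{1/2}$. Summing, with the Cauchy–Schwarz inequality,

$$
|\langle\Phi_1\rangle|\le|\Phi_1|\,\bar n,\qquad|\langle\Phi_2\rangle|\le2|\Phi_2|\sqrt{N\bar n}.
$$

For $\mathcal Q$, put $a_i=\sum_j\varrho_{j-i}b_j$. The commutation relations give

$$
\|a_i^\dagger\psi\|^2\le\delta^2+\|a_i\psi\|^2\le\delta^2+\|\varrho\|_1\sum_j|\varrho_{j-i}|\langle n_j\rangle .
$$

Therefore

$$
|\langle\mathcal Q\rangle|\le\frac{|s|^2V}2\sum_i\|b_i\psi\|\,\|a_i^\dagger\psi\|\le\frac CV\Big(\delta\sqrt{N\bar n}+\|\varrho\|_1\bar n\Big).
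$$

For $V$ large enough, depending on $f$, these estimates combine to

$$
\operatorname{Im}\langle\tilde H\rangle-N\operatorname{Im}e\le-\frac\Gamma4\bar n+\Big(\frac{C\delta}V+\frac{C_f}{V^2}\Big)\sqrt{N\bar n}+C_f\Big(\frac N{V^3}+1\Big).
$$

Maximize over $\bar n$, and enlarge $V$ once more, depending on $f$ and $\delta$. This gives

$$
\sup_\psi\operatorname{Im}\langle\tilde H\rangle\le N\Big(\operatorname{Im}e+\frac{C\delta^2}{V^2}\Big)+C_f, \tag{S8}
$$

where $C$ is independent of $f$ and $\delta$. The left side bounds both the imaginary parts of the eigenvalues of $H_{\rm nh}$ and $t^{-1}\ln\|e^{-i\tilde Ht}\|$.

The change of frame costs little in the LE. Indeed, $\|B\|=O_f(N/V^2)$, and

$$
\|U|0_N\rangle\|^2=\|(U^{-1})^\dagger|0_N\rangle\|^2=(\cosh\operatorname{Im}\vartheta)^N=e^{O(N/V^2)}.
$$

Consequently, on $\overline{\mathcal D}$,

$$
\varphi(\Omega):=\frac{\ln F(t)}{Nt}-2\operatorname{Im}e(\Omega)\le\Delta_0:=\frac{C\delta^2}{V^2}+C_f\Big(\frac1N+\frac1{V^2t}\Big). \tag{S9}
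$$

For real $\Omega$, $\varphi=\gamma_\infty-\gamma_N(t)$. This is the pointwise bound in Eq. (7), with $\Delta_0$ in place of $\Delta$.

### S3.4 The converse bound from subharmonicity

The amplitude $\langle0_N|e^{-iH_{\rm nh}t}|0_N\rangle$ and the function $e$ are entire in $\Omega$. Hence $\varphi$ is subharmonic. Without drive $F=1$ and $e=0$, so $\varphi(0)=0$.

The function $\Delta_0-\varphi$ is therefore superharmonic, and it is nonnegative on $\overline{\mathcal D}$. The domain is smooth, so its harmonic measure $\mu$ seen from $0$ has density at least some $p_0>0$ on $I$. The constant $p_0$ depends only on $\Gamma$ and $I$. The mean-value inequality gives

$$
\Delta_0=\Delta_0-\varphi(0)\ge\int_{\partial\mathcal D}(\Delta_0-\varphi)\,d\mu\ge p_0\int_I(\Delta_0-\varphi)\,d\Omega .
$$

Since $|\varphi|\le(\Delta_0-\varphi)+\Delta_0$, we conclude that

$$
\int_I|\varphi|\,d\Omega\le(p_0^{-1}+|I|)\,\Delta_0 .
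$$

Choosing $\delta$ small in terms of $\varepsilon$ proves both bounds in Eq. (7).

For the slowest mode, use instead

$$
\varphi(\Omega)=\frac2N\max\operatorname{Im}\operatorname{spec}H_{\rm nh}(\Omega)-2\operatorname{Im}e(\Omega).
$$

Vesentini's theorem states that the logarithm of the spectral radius of a holomorphic matrix function is subharmonic [14]. Applied to $e^{-iH_{\rm nh}(\Omega)}$, it shows that this $\varphi$ is subharmonic. It vanishes at $\Omega=0$, and by Eq. (S8) it obeys Eq. (S9) without the $1/t$ term. The same argument applies, which completes the proof of Result 3. ∎
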